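\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\seq}{\subseteq}
\newcommand{\res}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\csr}{\mathsf{CSR}}
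\newcommand{\satp}{\mathsf{SATP}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\gwc}{\mathsf{GWC}}
\newcommand{\zfc}{\mathsf{ZFC}}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rt}{rt}

\begin{document}

\title[Club Stationary Reflection and Special Trees]{Club Stationary Reflection and Special Trees from a Weakly Compact Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weakly compact cardinal suffices to force \emph{Club Stationary Reflection} together with the \emph{Special Aronszajn Tree Property} at $\om_2$. This hypothesis is optimal, and the result answers a question of Ben-Neria and Gilton, who used an ineffable cardinal. The construction works at the successor of any uncountable $\mu=\mu^{<\mu}$ and allows $2^\mu$ to be arbitrarily large. In the resulting model, every tree of size less than $2^\mu$ without a chain of order type $\mu^+$ is special; this bound on the size is sharp.

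The first part of the paper derives a chain condition theorem and a stationary set preservation theorem for specializing iterations from the existence of generic elementary embeddings added by closed forcing. The second part builds a model in which Club Stationary Reflection is indestructible under all such iterations.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the strength of the conjunction of two principles about $\om_2$, one expressing compactness and the other incompactness. Magidor (\cite{Magidor}) forced Club Stationary Reflection, and Laver and Shelah (\cite{LS}) forced the Special Aronszajn Tree Property, in each case from a weakly compact cardinal. Ben-Neria and Gilton (\cite{BNG}) proved that the two principles can hold together. They started from an ineffable cardinal and asked whether a weakly compact one is enough. We show that it is:

\begin{theorem}\label{thm:main}
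The conjunction of Club Stationary Reflection and the Special Aronszajn Tree Property at $\om_2$ is equiconsistent with the existence of a weakly compact cardinal.
\end{theorem}

The same large cardinal gives a stronger conclusion, at the successor of any regular uncountable cardinal:

\begin{theorem}\label{thm:general}
Suppose that $\mu=\mu^{<\mu}$ is uncountable, that $\ka>\mu$ is weakly compact with $2^\ka=\ka^+$, and that $\Lambda>\ka$ satisfies $\Lambda^{<\Lambda}=\Lambda$. Then there is a $\mu$-closed poset of size $\Lambda$ which preserves all cardinals $\geq\ka$ and forces the following:
\begin{enumerate}
\item $\ka=\mu^+$ and $2^\mu=2^\ka=\Lambda$;
\item Club Stationary Reflection holds at $\mu^+$;
\item every tree of size less than $2^\mu$ with no chain of order type $\mu^+$ is special.
\end{enumerate}
In particular, the Special Aronszajn Tree Property holds at $\mu^+$ in the extension.
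\end{theorem}

The bound in (3) cannot be improved, since $\zfc$ provides a counterexample of size $2^\mu$ (Proposition \ref{prop:sharp}). We now define the terms and describe the earlier work. We write $\cof(\mu)$ and $\cof(<\mu)$ for the classes of ordinals of cofinality $\mu$ and of cofinality less than $\mu$.

\begin{definition}
Let $\mu$ be regular and uncountable. \textbf{Club Stationary Reflection} at $\mu^+$, written $\csr(\mu^+)$, states that for each stationary $S\seq\mu^+\cap\cof(<\mu)$ there is a club $E\seq\mu^+$ such that $S\cap\al$ is stationary in $\al$ for all $\al\in E\cap\cof(\mu)$.
\end{definition}

A \emph{tree} is a partial order in which the predecessors of each node are well-ordered; we place no restriction on the sizes of the levels. With $\mu$ understood, a tree is \emph{special} if there is a function from it into $\mu$ which is injective on chains. A \emph{$\mu^+$-Aronszajn tree} is a tree of height $\mu^+$ with levels of size at most $\mu$ and with no chain of order type $\mu^+$.

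\begin{definition}
The \textbf{Special Aronszajn Tree Property} at $\mu^+$, written $\satp(\mu^+)$, states that $\mu^+$-Aronszajn trees exist and that all of them are special.
\end{definition}

The existence clause follows from $\mu^{<\mu}=\mu$ by a theorem of Specker (\cite{Specker}). Each of the two principles needs a weakly compact cardinal on its own. For $\csr(\om_2)$ this is due to Magidor (\cite{Magidor}). For $\satp(\mu^+)$, recall that $\square(\mu^+)$ holds unless $\mu^+$ is weakly compact in $L$ (\cite{Todorcevic}), and that it yields a non-special Aronszajn tree (see \cite{LHL}).

Jech and Shelah (\cite{JechShelah}) showed that $\csr(\aleph_n)$ and $\csr(\aleph_{n+1})$ are incompatible for every $n\geq 2$. Below $\aleph_\om$, this is the only restriction on where both principles can hold:

\begin{corollary}\label{cor:pattern}
Let $I\seq\om\setminus\{0,1\}$ contain no two consecutive integers. If the $\gch$ holds and there are $|I|$ many weakly compact cardinals, then in some forcing extension $\csr(\aleph_n)$ and $\satp(\aleph_n)$ hold for all $n\in I$.
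\end{corollary}

Item (3) of Theorem \ref{thm:general} is the analogue of the theorem of Baumgartner, Malitz, and Reinhardt (\cite{BMR}) on trees of size less than the continuum under Martin's Axiom. Trees with wide levels have been treated at higher cardinals before. Golshani and Shelah (\cite{GoSh}) specialize trees of height and size $\aleph_2$ starting from a supercompact and a $2$-Mahlo cardinal, and Ben-Neria, Kivim\"aki, Magidor, and V\"a\"an\"anen (\cite{BKMV}) obtain a maximal wide $\mu^+$-Aronszajn tree from a weakly compact. In other directions, Golshani and Hayut (\cite{GH}) obtain $\satp$ at many cardinals at once, and Asper\'o and Golshani (\cite{AG}) have announced the consistency of $\satp(\om_2)$ with the $\gch$. We do not use these results, and we do not obtain the $\gch$ in our model.

\vspace{3mm}

Our forcing has the same three stages as that of \cite{BNG}: a Levy collapse, an iteration adding clubs, and an iteration specializing trees. From \cite{BNG} we take the idea of adding clubs in anticipation of the specializing poset, as well as the plan of proving stationary set preservation by amalgamating two sequences of conditions. Splitting and common residues come from \cite{LS}, and the master conditions come from \cite{Magidor}. The argument differs from that of \cite{BNG} in three main respects.

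\textbf{(1) Common Residues.} Ineffability is used in \cite{BNG} to show that two conditions with the same restriction to a model have a common residue. The difficulty is that the first two stages of the forcing are not $\ka$-c.c. We work over the extension by these two stages, where $\ka$ is generically weakly compact. There the residues of a condition are captured by an antichain of size less than $\ka$, which can serve as a parameter in a reflection argument (Proposition \ref{prop:residue}).

\textbf{(2) Preservation of Stationary Sets.} The relevant quotients of the specializing iteration need not be closed. To show that they preserve stationary sets, we use the specializing functions themselves, in a counting argument which steers the new branches away from any small set of high nodes (Lemma \ref{lemma:avoid}). This works for every $\mu$ and for trees of any width.

\textbf{(3) Anticipating Every Iteration.} Our clubs anticipate all specializing iterations of size $\ka$, and the iteration which is eventually used is chosen only afterwards. Consequently we need no theorem stating that the club adding preserves Aronszajn trees. We obtain a model in which $\csr(\ka)$ survives every specializing iteration, of any length (Theorem \ref{thm:indestructible}).

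\textbf{Structure of this work:} The remainder of this section collects background on forcing and weak compactness. Section \ref{sec:embeddings} introduces specializing iterations and closed embeddings. Section \ref{sec:cc} proves the chain condition, and Section \ref{sec:stationary} proves the preservation of stationary sets. Section \ref{sec:clubs} treats the club-adding iteration, and Section \ref{sec:final} proves the results stated above.

\subsection{Forcing}

As in \cite{BNG}, $p\geq q$ means that $p$ is stronger than $q$, and $0$ is the weakest condition. We fix an uncountable cardinal $\mu=\mu^{<\mu}$, and we call a set or sequence \textbf{small} if it has size less than $\mu$. A poset is \textbf{$\mu$-closed} if small increasing sequences have upper bounds. Such a poset adds no small sequences of ground model elements, and each small subset of a generic filter for it has an upper bound in that filter. We will use these two facts without comment.

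Suppose that $\bS$ is completely embedded in $\bR$, and identify $\bS$ with its image. A \textbf{residue} of $u\in\bR$ is a condition $f\in\bS$ all of whose extensions in $\bS$ are compatible with $u$. For a $V$-generic $F\seq\bS$, the quotient $\bR/F$ consists of the conditions compatible with every member of $F$. We recall the following standard facts. Every $u$ has a residue, and $u\in\bR/F$ iff $F$ contains a residue of $u$. The $V[F]$-generic filters on $\bR/F$ are the $V$-generic filters on $\bR$ which contain $F$. If $D\in V$ is dense in $\bR$, then $D\cap(\bR/F)$ is dense in $\bR/F$.

By the forcing theorem, if $u\in\bR/F$ forces in the quotient a statement about $\bR$-names, then some extension of $u$ in $\bR/F$ forces that statement in $\bR$.

We also need the absorption property of the collapse; see \cite[Section 14]{Cummings}. The hypothesis below ensures that the separative quotient of $\bC$ is $\mu$-closed.

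\begin{fact}\label{fact:absorb}
Let $\ka=\ka^{<\mu}>\mu$, and let $\bC$ be a poset of size at most $\ka$ in which every small set of pairwise compatible conditions has an upper bound. Then $\bC\times\col(\mu,\ka)$ is forcing equivalent to $\col(\mu,\ka)$.
\end{fact}

\subsection{Weak Compactness}

Suppose that $\ka=\ka^{<\ka}$ is uncountable; it may be a successor. In this paper, a \textbf{$\ka$-model} is a transitive $M\prec H(\ka^+)$ of size $\ka$ which is closed under sequences of length less than $\ka$. Every element of $H(\ka^+)$ belongs to one. We use weak compactness only through the following result of Hauser (\cite{Hauser}).

\begin{fact}\label{fact:hauser}
If $\ka$ is weakly compact and $M$ is a $\ka$-model, then there are a transitive set $N$, closed under sequences of length less than $\ka$, and an elementary embedding $j:M\to N$ with critical point $\ka$, such that $j,M\in N$.
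\end{fact}

\section{Specializing Iterations and Closed Embeddings}\label{sec:embeddings}

In this section we introduce the objects studied in the first part of the paper. \textbf{Throughout Sections \ref{sec:embeddings}--\ref{sec:stationary}, we work in a model $V$ in which $\mu^{<\mu}=\mu$ and $\ka=\mu^+=2^\mu$.} If $f$ is a function whose domain consists of pairs of ordinals, then $f\res\xi$ denotes its restriction to the pairs with first coordinate below $\xi$.

\begin{definition}\label{def:iteration}
Let $\vartheta\geq\ka$ be an ordinal. A \textbf{specializing iteration} of length $\rho$ on $\vartheta$ consists of posets $\la\bS_\xi:\xi\leq\rho\ra$ and names $\la\dot T_\xi:\xi<\rho\ra$ satisfying the following.
\begin{enumerate}
\item $\dot T_\xi$ is a nice $\bS_\xi$-name for a tree ordering $<_\xi$ of $\vartheta$ with no chain of order type $\ka$.
\item $\bS_\xi$ is the set of small partial functions $f$ from $\xi\times\vartheta$ to $\mu$ such that for each $\eta<\xi$, $f\res\eta\in\bS_\eta$, and $f\res\eta$ forces $s$ and $t$ to be $<_\eta$-incomparable whenever $s\neq t$ and $f(\eta,s)=f(\eta,t)$. The ordering is inclusion.
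\end{enumerate}
The iteration is \textbf{$\ka$-sized} if $\vartheta=\ka$ and $\rho<\ka^+$. In this case it belongs to $H(\ka^+)$.
\end{definition}

The union of a small increasing sequence of conditions is a condition, so $\bS_\xi$ is $\mu$-closed. If $f\in\bS_\xi$ and $g\in\bS_\eta$ extends $f\res\eta$, then $f\cup g\in\bS_\xi$; hence $\bS_\eta$ is a complete suborder of $\bS_\xi$. Any pair can be added to the domain of a condition by giving it an unused value. Thus the union of a generic $F\seq\bS_\xi$ is a total function on $\xi\times\vartheta$. We denote this function by $F$ as well, and we note that $F(\eta,\cdot)$ specializes $T_\eta$ for each $\eta<\xi$.

\begin{definition}\label{def:closed}
A \textbf{closed embedding} of a $\ka$-model $M$ consists of a $\mu$-closed poset $\bQ$ and a $\bQ$-name for an elementary embedding $j:M\to N$ with critical point $\ka$, such that
\begin{enumerate}
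\item $\bQ$ forces that $N$ is transitive and closed under small sequences;
\item the weakest condition of $\bQ$ decides $j(\xi)$ for every ordinal $\xi\in M$.
\end{enumerate}
$\gwc$ is the statement that every element of $H(\ka^+)$ belongs to a $\ka$-model which has a closed embedding.
\end{definition}

Fix a $\ka$-sized specializing iteration of length $\rho$ and a closed embedding $(\bQ,j)$ of a $\ka$-model $M$ containing it. For $f\in\bS_\rho$, the function $j(f)$ is the pointwise image of $f$. It lies in $V$ and is given by $j(f)(j(\xi),s)=f(\xi,s)$.

For $\xi\leq\rho$, let $\bR_\xi$ be the set of pairs $u=(c_u,q_u)$, where $c_u\in\bQ$, where $q_u\in V$ is a small partial function from $j(\xi)\times j(\ka)$ to $\mu$, and where $c_u\Vdash q_u\in j(\bS_\xi)$. We order $\bR_\xi$ coordinatewise. It is dense in $\bQ*j(\bS_\xi)$. Every small increasing sequence in $\bR_\xi$ has an upper bound whose second coordinate is the union of the second coordinates, and we call any such bound a \textbf{limit} of the sequence.

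For $u\in\bR_\rho$ we set $u\res\xi:=(c_u,q_u\res j(\xi))$. If $v\in\bR_\xi$ extends $u\res\xi$, then $(c_v,q_v\cup q_u)\in\bR_\rho$. We write $<^*_\xi$ for the ordering of $j(\ka)$ named by $j(\dot T_\xi)$. This is an $\bR_\xi$-name, so whatever $u$ forces about it is already forced by $u\res\xi$. Whether a condition of $j(\bS_\xi)$ forces $s<^*_\xi t$, or its negation, is absolute between $N$ and the extension by $\bQ$.

\begin{definition}
The \textbf{root} of $u\in\bR_\rho$ is the partial function $\rt(u)$ on $\rho\times\ka$ defined by $\rt(u)(\xi,s):=q_u(j(\xi),s)$. A \textbf{new node} of $u$ is a pair $(\xi,t)$ such that $\xi<\rho$, $t\geq\ka$, and $(j(\xi),t)\in\dom(q_u)$.
\end{definition}

\begin{lemma}\label{lemma:basic}
Suppose that $\xi\leq\rho$ and that $\bS_\xi$ is $\ka$-c.c.
\begin{enumerate}
\item The map $f\mapsto(0,j(f))$ is a complete embedding of $\bS_\xi$ into $\bR_\xi$.
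\item If $\xi<\rho$, then $\bR_\xi$ forces that each $s<\ka$ has the same predecessors in $<_\xi$ as in $<^*_\xi$.
\item If $F\seq\bS_\xi$ is generic and $u\in\bR_\xi/F$, then the function $F$ extends $\rt(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map preserves order and incompatibility by elementarity. A maximal antichain $A$ of $\bS_\xi$ has size at most $\mu$, so $A\in M$, and $j(A)=j[A]$ is maximal in $j(\bS_\xi)$. This gives (1). Consequently, in any extension by $\bR_\xi$, the embedding $j$ lifts to $M[F]$, where $F$ is the induced generic for $\bS_\xi$. Since $\ka$ is regular in $V[F]$, the $<_\xi$-predecessors of $s$ form a bounded subset of $\ka$. This set is fixed by $j$, which gives (2). Item (3) holds because $F$ is total and $u$ is compatible with every condition in $F$.
\end{proof}

Whenever the lemma applies, we identify $\bS_\xi$ with its image in $\bR_\xi$, and residues and quotients refer to this embedding.

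\section{Closed Embeddings and the Chain Condition}\label{sec:cc}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:cc}
Assume $\gwc$. Then every $\ka$-sized specializing iteration is $\ka$-c.c.
\end{theorem}

Call a small sequence $\la u_i:i<\theta\ra$ of conditions in $\bR_\xi$ an \textbf{aligned family} if all of the $u_i$ have the same root. For pairs, this plays the role of the relation $\#$ of \cite{LS} and \cite{BNG}. We fix a $\ka$-sized iteration of length $\rho$, and we argue by induction with two hypotheses.

\vspace{2mm}
\textbf{Inductive Hypothesis I:} For each $\xi<\rho$, $\bS_\xi$ is $\ka$-c.c.

\vspace{2mm}
\textbf{Inductive Hypothesis II:} For each $\xi<\rho$ and each closed embedding of a $\ka$-model containing the iteration up to $\xi$, the members of any aligned family in $\bR_\xi$ have a common residue.
\vspace{2mm}

We must prove both statements for $\xi=\rho$. They are trivial if $\rho=0$, so assume that $\rho>0$. In the next three lemmas, $(\bQ,j)$ is an arbitrary closed embedding of a $\ka$-model $M$ containing the iteration.

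\begin{lemma}\label{lemma:align}
Suppose that $\xi<\rho$, that $F\seq\bS_\xi$ is generic, and that $\la u_i:i<\theta\ra$ is a small sequence in $\bR_\xi/F$. Then there is an aligned family $\la v_i:i<\theta\ra$ in $\bR_\xi$ with $v_i\geq u_i$ for all $i$.
\end{lemma}
\begin{proof}
Work in $V[F]$, and set $u^0_i:=u_i$. Given $\la u^n_i:i<\theta\ra$ in $\bR_\xi/F$, use Lemma \ref{lemma:basic}(3) to find $f^n\in F$ which contains $\rt(u^n_i)$ for every $i$. Then let $u^{n+1}_i\in\bR_\xi/F$ extend both $u^n_i$ and $f^n$. The resulting array is small, so it lies in $V$. Let $v_i$ be a limit of $\la u^n_i:n<\om\ra$. Since $\rt(u^n_i)\seq f^n\seq\rt(u^{n+1}_i)$, every $v_i$ has root $\bigcup_nf^n$.
\end{proof}

We next adapt the splitting pairs of \cite{LS}. In a wide tree, a new node may have only boundedly many predecessors below $\ka$, and this accounts for the first alternative in the definition.

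\begin{definition}\label{def:split}
Let $(\xi,t)$ be a new node of $u\in\bR_\rho$, and let $(\xi,t')$ be a new node of $u'\in\bR_\rho$. We say that $(u,u')$ \textbf{separates} $(\xi,t,t')$ if one of the following holds:
\begin{enumerate}
\item[(i)] for some $\ga<\ka$, $u'\res\xi$ forces that no element of $[\ga,\ka)$ is $<^*_\xi$-below $t'$;
\item[(ii)] for some $\si<\ka$, $u'\res\xi\Vdash\si<^*_\xi t'$ and $u\res\xi\Vdash\si\not<^*_\xi t$.
\end{enumerate}
An aligned family $\la u_i:i<\theta\ra$ is \textbf{split} if $(u_h,u_i)$ separates $(\xi,t,t')$ whenever $h<i$, $(\xi,t)$ is a new node of $u_h$, and $(\xi,t')$ is a new node of $u_i$.
\end{definition}

\begin{lemma}\label{lemma:split}
Every aligned family in $\bR_\rho$ can be extended, coordinatewise, to a split family.
\end{lemma}
\begin{proof}
We first deal with one instance. Let $\la u_k:k<\theta\ra$ be aligned, let $h<i<\theta$, and let $(\xi,t)$ and $(\xi,t')$ be new nodes of $u_h$ and $u_i$ respectively. The family $\la u_k\res\xi:k<\theta\ra$ is aligned, so by Hypothesis II there is a generic $F\seq\bS_\xi$ such that every $u_k\res\xi$ lies in $\bR_\xi/F$. In $V[F]$, define
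$$
b:=\{s<\ka: u_h\res\xi\Vdash_{\bR_\xi/F}s<^*_\xi t\}.
$$
By Lemma \ref{lemma:basic}(2), $b$ is a chain in $T_\xi$. Hence $|b|<\ka$, and $b\seq\ga$ for some $\ga<\ka$.

If $u_i\res\xi$ forces in the quotient that no element of $[\ga,\ka)$ is below $t'$, then it has an extension in $\bR_\xi/F$ as in (i). Otherwise there are $\si\in[\ga,\ka)$ and an extension of $u_i\res\xi$ in $\bR_\xi/F$ which forces $\si<^*_\xi t'$. As $\si\notin b$, some extension of $u_h\res\xi$ in $\bR_\xi/F$ forces $\si\not<^*_\xi t$, and we have (ii). In either case, make these extensions and then apply Lemma \ref{lemma:align} to get an aligned family of conditions $v_k\geq u_k\res\xi$ in $\bR_\xi$. The conditions $(c_{v_k},q_{v_k}\cup q_{u_k})$ form an aligned family in $\bR_\rho$ in which the given instance is separated.

Separation persists under extension, and coordinatewise limits of aligned families are aligned. An aligned family has fewer than $\mu$ instances, so we may treat all of them in turn, taking limits at limit steps. Repeating this process $\om$ times and taking limits once more yields a split family.
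\end{proof}

The next lemma reflects the members of a split family into $\bS_\rho$ and amalgamates the results. It will give both inductive statements.

\begin{lemma}\label{lemma:copy}
Let $\la u_i:i<\theta\ra$ be a split family in $\bR_\rho$. Suppose that for each $i$, $D_i\in M$ is a subset of $\ka\times\bS_\rho$ and $c_{u_i}\Vdash(\ka,q_{u_i})\in j(D_i)$. Then there are $(\al_i,f_i)\in D_i$, for $i<\theta$, such that the $\al_i$ are strictly increasing and $\bigcup_{i<\theta}f_i\in\bS_\rho$.
\end{lemma}
\begin{proof}
Let $w$ be the common root. Fix a surjection $e:\ka\to\rho$ in $M$ and set $X_\al:=e[\al]$. Note that $j(e)[\ka]=j[\rho]$.

Choose a witness $\ga$ or $\si$ for each instance of separation. In this way we attach to each new node $(\xi,t)$ of each $u_i$ a small set of \emph{requirements}, all forced by $u_i\res\xi$. Each has one of the forms ``no element of $[\ga,\ka)$ is below $t$'', ``$\si$ is below $t$'', and ``$\si$ is not below $t$''. By Hypothesis I, there is $\be<\ka$ such that
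\begin{itemize}
\item $\dom(w)\seq X_\be\times\be$, and $\xi\in X_\be$ for each new node $(\xi,t)$ of each $u_i$;
\item all of the witnesses are less than $\be$;
\item if $\si$ is a witness used at coordinate $\xi$, then $\bS_\xi$ forces that all $<_\xi$-predecessors of $\si$ are less than $\be$.
\end{itemize}

For $\al<\ka$, an \emph{$\al$-copy} of $u_i$ is a condition $f$ with $(\al,f)\in D_i$, together with an ordinal $\bar t\in[\al,\ka)$ for each new node $(\xi,t)$ of $u_i$, such that
\begin{enumerate}
\item[(a)] the restriction of $f$ to $X_\al\times\al$ equals $w$;
\item[(b)] each $(\xi,s)\in\dom(f)$ with $\xi\in X_\al$ and $s\geq\al$ equals $(\xi,\bar t)$ for some new node $(\xi,t)$ of $u_i$;
\item[(c)] for each new node $(\xi,t)$ of $u_i$, $f\res\xi$ forces that $<_\xi$ satisfies the requirements attached to $(\xi,t)$, with $\bar t$ in place of $t$ and $\al$ in place of $\ka$.
\end{enumerate}
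Enumerate the new nodes of $u_i$ in a small sequence. Then ``there is an $\al$-copy of $u_i$'' is a statement about $\al$ whose parameters lie in $M$. They are the iteration, $e$, $D_i$, $w$, and the list which records, for each new node, its coordinate $\xi$ and the forms and witnesses of its requirements. The last two parameters are small, so $j$ acts on them pointwise. Now $c_{u_i}$ forces that the $j$-image of this statement holds in $N$ at $\al=\ka$, as witnessed by $q_{u_i}$ and the new nodes themselves. By elementarity, $u_i$ has an $\al$-copy for unboundedly many $\al<\ka$.

Recursively choose increasing ordinals $\al_i>\be$ and an $\al_i$-copy $f_i$ of $u_i$. In doing so, take $\al_i$ so large that for all $h<i$ and all $(\xi,s)\in\dom(f_h)$, we have $(\xi,s)\in X_{\al_i}\times\al_i$, and $\bS_\xi$ forces that all $<_\xi$-predecessors of $s$ are less than $\al_i$. By (a), the domains of any two of the $f_i$ intersect in $\dom(w)$. So $f:=\bigcup_if_i$ is a small function.

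We show by induction on $\xi\leq\rho$ that $f\res\xi\in\bS_\xi$. Limit stages are immediate. Suppose that $f\res\xi\in\bS_\xi$ and that $(\xi,s)$ and $(\xi,s')$ are distinct pairs on which $f$ takes the same value. If both are in the domain of a single $f_i$, then $f\res\xi\geq f_i\res\xi$ forces $s$ and $s'$ to be incomparable. Otherwise we may assume that $(\xi,s)\in\dom(f_h)\setminus\dom(w)$ and $(\xi,s')\in\dom(f_i)\setminus\dom(w)$, where $h<i$. Then $\xi\in X_{\al_i}$, so by (a) and (b), $s'\geq\al_i$ is the copy of a new node $(\xi,t')$ of $u_i$. Therefore $\xi\in X_\be$, and in the same way $s\geq\al_h$ is the copy of a new node $(\xi,t)$ of $u_h$.

By the choice of $\al_i$, it is forced that $s'\not<_\xi s$. For the other direction, consider how $(u_h,u_i)$ separates $(\xi,t,t')$. In case (i), we have $s\in[\ga,\al_i)$, so $f_i\res\xi$ forces $s\not<_\xi s'$. In case (ii), $f\res\xi$ forces $\si<_\xi s'$ and $\si\not<_\xi s$. Since $s>\be$, we also have $s\neq\si$, and it is forced that $s\not<_\xi\si$. Thus $f\res\xi$ forces that $s$ is incomparable with a predecessor of $s'$, and hence that $s\not<_\xi s'$.
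\end{proof}

\begin{proposition}\label{prop:cc}
$\bS_\rho$ is $\ka$-c.c.
\end{proposition}
\begin{proof}
Let $\vec g=\la g_\al:\al<\ka\ra$ be a sequence of conditions. By $\gwc$, there is a closed embedding of a $\ka$-model $M$ containing $\vec g$ and the iteration. Choose $u\in\bR_\rho$ such that $c_u\Vdash q_u=j(\vec g)(\ka)$, and extend the aligned family $\la u,u\ra$ to a split family. Apply Lemma \ref{lemma:copy} with
$$
D_0=D_1=\{(\al,f)\in\ka\times\bS_\rho: f\geq g_\al\}.
$$
We obtain $\al_0<\al_1$ such that $g_{\al_0}$ and $g_{\al_1}$ are compatible.
\end{proof}

The following is the counterpart of the step in \cite{BNG} which uses ineffability. As in \cite{LS}, we derive it from the chain condition.

\begin{proposition}\label{prop:residue}
For each closed embedding of a $\ka$-model $M$ containing the iteration, the members of any aligned family in $\bR_\rho$ have a common residue.
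\end{proposition}
\begin{proof}
Let $\la u_i:i<\theta\ra$ be aligned. A residue of an extension of $u_i$ is a residue of $u_i$, so we may assume that the family is split. Let $A_i$ be a maximal antichain in the open set of residues of $u_i$. By Proposition \ref{prop:cc}, $|A_i|\leq\mu$. Hence $A_i\in M$ and $j(A_i)=j[A_i]$. Define
$$
D_i:=\{(\al,f)\in\ka\times\bS_\rho:\text{every extension of $f$ is compatible with a member of $A_i$}\}.
$$
If a generic for $\bR_\rho$ contains $u_i$, then the induced generic for $\bS_\rho$ contains a residue of $u_i$, and therefore it meets $A_i$. Thus $c_{u_i}$ forces that every extension of $q_{u_i}$ in $j(\bS_\rho)$ is compatible with a member of $j(A_i)$. That is, $c_{u_i}\Vdash(\ka,q_{u_i})\in j(D_i)$.

Let $f=\bigcup_if_i$ be given by Lemma \ref{lemma:copy}. For each $i$, every $g\geq f$ is compatible with a member of $A_i$. A common extension of the two is compatible with $u_i$, and hence so is $g$. Thus $f$ is a residue of every $u_i$.
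\end{proof}

This completes the induction and the proof of Theorem \ref{thm:cc}.

\section{Closed Embeddings and Preserving Stationary Sets}\label{sec:stationary}

In this section we assume $\gwc$, and we fix a $\ka$-sized specializing iteration of length $\rho$ and a closed embedding $(\bQ,j)$ of a $\ka$-model containing it. We write $\bS$ for $\bS_\rho$ and $\bR$ for $\bR_\rho$. By Theorem \ref{thm:cc}, Lemma \ref{lemma:basic} applies to every $\xi\leq\rho$. We will show that the quotient of $\bR$ by $\bS$ preserves stationary subsets of $\ka\cap\cof(<\mu)$. The first lemma is where we use that the trees have been specialized.

\begin{lemma}\label{lemma:avoid}
Let $F\seq\bS$ be generic, and let $u\in\bR/F$. Then in $V[F]$ there is $\ga<\ka$ with the following property: for each small $B\seq\rho\times[\ga,\ka)$, some extension of $u$ in $\bR/F$ forces in $\bR$ that $s\not<^*_\xi t$ whenever $(\xi,s)\in B$ and $(\xi,t)$ is a new node of $u$.
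\end{lemma}
\begin{proof}
Suppose not, and let $Y$ be the small set of first coordinates of new nodes of $u$. In $V[F]$ we can then choose pairwise disjoint small sets $B_\al\seq Y\times\ka$, for $\al<\ka$, such that for each $\al$, $u$ forces in $\bR/F$ that $s<^*_\xi t$ for some $(\xi,s)\in B_\al$ and some new node $(\xi,t)$ of $u$. Since $\mu^{<\mu}=\mu$, we may thin out and assume that the set $Z:=F[B_\al]\seq\mu$ does not depend on $\al$.

Force with $\bR/F$ above $u$. For each $\al$, choose $\xi$, $s$, and $t$ as above, and send $\al$ to the triple $(\xi,t,F(\xi,s))$. This map is injective, because the predecessors of $t$ below $\ka$ form a chain in $T_\xi$, and $F(\xi,\cdot)$ is injective on chains. Its range is contained in the product of $Z$ with the set of new nodes of $u$, which is small. Hence $\mu$ has been collapsed, contradicting the $\mu$-closure of $\bR$.
\end{proof}

Following \cite{BNG}, we say that $u\in\bR$ and $g\in\bS$ are \textbf{strongly compatible} if $(c_u,q_u\cup j(g))\in\bR$. Unlike compatibility, this relation passes to limits: if $\la u_i\ra$ and $\la g_i\ra$ are small increasing sequences and each $u_i$ is strongly compatible with $g_i$, then any limit of the $u_i$ is strongly compatible with $\bigcup_ig_i$.

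Fix a large regular $\chi$. Call $K\prec H(\chi)$ \textbf{suitable} if $|K|=\mu$, $K\cap\ka\in\ka$, $K$ is closed under small sequences, and $K$ contains the iteration and the closed embedding.

\begin{lemma}\label{lemma:amalgamate}
Let $K$ be suitable, let $D\in K$ be dense and open in $\bR$, and suppose that $u\in\bR\cap K$ is compatible with $g\in\bS$. Then there are strongly compatible $u^*\geq u$ and $g^*\geq g$ with $u^*\in D\cap K$.
\end{lemma}
\begin{proof}
Let $F\seq\bS$ be generic with $g\in F$ and $u\in\bR/F$. Then $K[F]\prec H(\chi)^{V[F]}$. Since $\bS$ is $\ka$-c.c.\ and $\mu\seq K$, we have $K[F]\cap V=K$. In $V[F]$ we will build increasing sequences $\la u_n:n<\om\ra$ in $K\cap(\bR/F)$ and $\la g_n:n<\om\ra$ in $F$ such that
\begin{enumerate}
\item $\rt(u_n)\seq g_{n+1}$ and $g_n\cap K\seq\rt(u_{n+1})$;
\item if $(\xi,t)$ is a new node of $u_n$ and $(\xi,s)\in\dom(g_n)\setminus K$, then every common extension of $u_{n+1}\res\xi$ and $g_{n+1}\res\xi$ in $\bR_\xi$ forces $s\not<^*_\xi t$.
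\end{enumerate}
Let $g_0:=g$, and by elementarity let $u_0\geq u$ be in $D\cap K\cap(\bR/F)$.

Suppose that $u_n$ and $g_n$ are given. Let $\ga\in K$ satisfy Lemma \ref{lemma:avoid} for $u_n$. Let $O$ be the set of $(\xi,s)\in\dom(g_n)\setminus K$ such that $\xi$ is the first coordinate of a new node of $u_n$. For $(\xi,s)\in O$ we have $\xi\in K$, and so $s\geq K\cap\ka>\ga$. Let $\si(\xi,s)$ be the $<_\xi$-least element of $\{s'\in[\ga,\ka):s'\leq_\xi s\}$, and set
$$
B:=\{(\xi,\si(\xi,s)):(\xi,s)\in O\}\cap K.
$$
Both $B$ and $g_n\cap K$ are small subsets of $K$, hence elements of $K$. There is an extension $u_{n+1}$ of $u_n$ in $\bR/F$ such that
\begin{enumerate}
\item[(a)] $u_{n+1}$ forces that $s\not<^*_\xi t$ whenever $(\xi,s)\in B$ and $(\xi,t)$ is a new node of $u_n$;
\item[(b)] $g_n\cap K\seq\rt(u_{n+1})$;
\item[(c)] for each new node $(\xi,t)$ of $u_n$, $u_{n+1}$ either decides the $<^*_\xi$-least element of $[\ga,\ka)$ below $t$, or forces that there is none.
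\end{enumerate}
Indeed, we obtain (a) from the choice of $\ga$, then (b) from $g_n\in F$, and then (c) because it defines a dense subset of $\bR$. All parameters in (a)--(c) are in $K[F]$, so we may take $u_{n+1}\in K$. The values decided in (c) then belong to $K$. Finally, let $g_{n+1}\in F$ extend $g_n\cup\rt(u_n)$, with $g_{n+1}\res\xi$ forcing the value of $\si(\xi,s)$ for every $(\xi,s)\in O$.

Item (1) is clear. For (2), suppose that some generic for $\bR_\xi$ contains $u_{n+1}\res\xi$ and $g_{n+1}\res\xi$ and makes $s<^*_\xi t$ true. By Lemma \ref{lemma:basic}(2), the least element of $[\ga,\ka)$ below $t$ is then $\si(\xi,s)$. So $\si(\xi,s)$ is the value decided in (c), and it lies in $K$. But then $(\xi,\si(\xi,s))\in B$, contradicting (a).

The two sequences lie in $V$, and $\la u_n:n<\om\ra\in K$. Let $u^*\in K$ be a limit of the $u_n$, and let $g^*:=\bigcup_ng_n$. By (1),
$$
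g^*\cap K\seq\rt(u^*)\seq g^*.
$$
In particular, $p:=q_{u^*}\cup j(g^*)$ is a function. We work in an extension by $\bQ$ above $c_{u^*}$ and check, by induction on $\zeta\leq j(\rho)$, that $p\res\zeta$ is a condition in the $\zeta$-th poset of the image iteration.

At a successor step we need only consider pairs of points which are not both in $\dom(q_{u^*})$ and not both in $\dom(j(g^*))$. Such a pair has the form $(j(\xi),t)\in\dom(q_{u^*})\setminus\dom(j(g^*))$ and $(j(\xi),s)\in\dom(j(g^*))\setminus\dom(q_{u^*})$. By the displayed inclusions, $t\geq\ka$ and $(\xi,s)\notin K$. So for large $n$, $(\xi,t)$ is a new node of $u_n$ and $(\xi,s)\in\dom(g_n)\setminus K$. By (2), the condition $p\res j(\xi)$ forces $s\not<^*_\xi t$. By Lemma \ref{lemma:basic}(2), it also forces $t\not<^*_\xi s$. This completes the induction, and so $u^*$ and $g^*$ are strongly compatible.
\end{proof}

\begin{proposition}\label{prop:stationary}
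If $\dot S$ is an $\bS$-name for a stationary subset of $\ka\cap\cof(<\mu)$, then $\bR$ forces that $\dot S$ remains stationary in $\ka$.
\end{proposition}
\begin{proof}
Let $u\in\bR$, and let $\dot C$ be an $\bR$-name for a club in $\ka$. Choose a continuous $\in$-chain $\la K_\al:\al<\ka\ra$ of elementary submodels of $H(\chi)$ of size $\mu$ such that $u,\dot C\in K_0$, each $\nu_\al:=K_\al\cap\ka$ is an ordinal, and each $K_{\al+1}$ is suitable. The limit ordinals $\nu$ with $\nu_\nu=\nu$ form a club. So there are such a $\nu$ and an extension $g$ of a residue of $u$ with $g\Vdash\nu\in\dot S$. Then $\tau:=\cf(\nu)<\mu$. Let $\la\al_i:i<\tau\ra$ be increasing and cofinal in $\nu$.

We build increasing sequences $\la u_i:i<\tau\ra$ above $u$ and $\la g_i:i<\tau\ra$ above $g$, such that $u_i$ and $g_i$ are strongly compatible, $u_i\in K_{\al_i+1}$, and $u_i$ decides $\min(\dot C\setminus\nu_{\al_i})$. At stage $0$, apply Lemma \ref{lemma:amalgamate} to $K_{\al_0+1}$ and the compatible conditions $u$ and $g$. At stage $i>0$, the sequence $\la u_h:h<i\ra$ belongs to $K_{\al_i+1}$, and so it has a limit in that model. This limit is strongly compatible with $\bigcup_{h<i}g_h$, and we apply Lemma \ref{lemma:amalgamate} to these two conditions and $K_{\al_i+1}$.

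The value decided by $u_i$ lies in $[\nu_{\al_i},\nu_{\al_i+1})$. Hence any limit of the $u_i$ forces $\nu\in\dot C$. Such a limit is strongly compatible with $\bigcup_{i<\tau}g_i$, and a common extension of the two forces $\nu\in\dot C\cap\dot S$.
\end{proof}

\section{The Club-Adding Iteration}\label{sec:clubs}

We now turn to the second part of the paper. From here on, $V$ is a ground model satisfying the hypotheses of Theorem \ref{thm:general}. Let $\bP:=\col(\mu,<\ka)$, and let $G$ be $V$-generic for $\bP$. In $V[G]$ we have $\mu^{<\mu}=\mu$, $\ka=\mu^+=2^\mu$, and $2^\ka=\ka^+$.

\subsection{Defining the Iteration}

\begin{definition}
In a model with $\ka=\mu^+=2^\mu$, a \textbf{task} is a $\ka$-sized specializing iteration, with last poset $\bS$, together with a nice $\bS$-name $\dot S$ for a stationary subset of $\ka\cap\cof(<\mu)$. We denote the task by $(\bS,\dot S)$ and set
$$
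A(\bS,\dot S):=\{\al\in\ka\cap\cof(\mu):\ \Vdash_{\bS}\dot S\cap\al\text{ is stationary in }\al\}.
$$
\end{definition}

In $V[G]$ we define posets $\bC_\rho$, for $\rho\leq\ka^+$. At each stage $\eta<\ka^+$ we choose a $\bC_\eta$-name for a task, and we let $\dot A_\eta$ name the associated set. A condition in $\bC_\rho$ is a function $p$ whose domain is a subset of $\rho$ of size at most $\mu$, such that for each $\eta\in\dom(p)$,
\begin{enumerate}
\item $p(\eta)$ is a closed, bounded subset of $\ka$;
\item $p\res\eta\in\bC_\eta$, and $p\res\eta\Vdash p(\eta)\cap\cof(\mu)\seq\dot A_\eta$.
\end{enumerate}
The ordering is coordinatewise end-extension. The recursion is carried out together with the proof of Proposition \ref{prop:clubs} below, which shows that $\bC_\eta$ preserves $\ka=\mu^+=2^\mu$, so that tasks make sense at stage $\eta$.

For $\rho<\ka^+$, the poset $\bC_\rho$ has size at most $\ka$. A $\Delta$-system argument shows that $\bC_{\ka^+}$ is $\ka^+$-c.c. Since $2^\ka=\ka^+$, we may use a bookkeeping function to ensure that every nice $\bC_\xi$-name for a code of an element of $H(\ka^+)$, for $\xi<\ka^+$, is considered at some stage $\eta\geq\xi$. The task at stage $\eta$ is the object considered, if this is a task in the extension by $\bC_\eta$. Otherwise it is the trivial iteration together with $\ka\cap\cof(<\mu)$.

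Every small set of pairwise compatible conditions in $\bC_\rho$ has a least upper bound. It is obtained by taking the closure of the union in each coordinate; any point added in this way has cofinality less than $\mu$. Restriction is a projection from $\bC_\rho$ to $\bC_\eta$, and it commutes with these least upper bounds. It follows that $\bC_\rho$ is $\mu$-closed and that its quotient by a generic $H_\eta\seq\bC_\eta$ is $\mu$-closed in $V[G][H_\eta]$.

Given a generic $H\seq\bC_\rho$ and $\eta<\rho$, we write $H_\eta$ for $H\cap\bC_\eta$, and we let $E_\eta$ be the union of the sets $p(\eta)$ for $p\in H$. By density, $E_\eta$ is a club in $\ka$, and $E_\eta\cap\cof(\mu)\seq A_\eta$.

\subsection{Lifting the Embeddings}

\begin{proposition}\label{prop:clubs}
For each $\rho<\ka^+$, the poset $\bC_\rho$ adds no $\mu$-sequences of ordinals to $V[G]$, and it forces $\gwc$.
\end{proposition}
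\begin{proof}
We argue by induction on $\rho$. Let $M$ be any $\ka$-model of $V$ containing a $\bP$-name for the construction up to $\rho$, and let $j:M\to N$ be given by Fact \ref{fact:hauser}. Then $j(\bP)\cong\bP\times\bL$, where $\bL$ is the part of the collapse of $N$ indexed by $[\ka,j(\ka))$.

By Fact \ref{fact:absorb}, applied in $N[G]$, $\bL$ is forcing equivalent to $\bC_\rho\times\bL$. Fix such an equivalence in $N[G]$. Each $V[G]$-generic $H\times G'$ for $\bC_\rho\times\bL$ then determines an $N$-generic $G^*\seq j(\bP)$ with $G^*\cap\bP=G$ and $N[G^*]=N[G][H][G']$. The embedding lifts to $j:M[G]\to N[G^*]$, and $N[G^*]$ is closed under small sequences in $V[G][H][G']$.

Define a function $r$ with domain $j[\rho]$ by
$$
r(j(\eta)):=E_\eta\cup\{\ka\}.
$$
Since $j$ and $H$ belong to $N[G^*]$, so does $r$. In that model $\ka$ has size and cofinality $\mu$. If $p\in H$, then $j(p)$ has domain $j[\dom(p)]$, and $j(p)(j(\eta))=p(\eta)$. So if $r\res j(\eta)$ is a condition, then it extends $j(p)$ for every $p\in H_\eta$.

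\begin{claim}\label{claim:master}
For each $\eta\leq\rho$, $\bC_\rho\times\bL$ forces that $r\res j(\eta)\in j(\bC_\eta)$.
\end{claim}

Before proving the claim, we record a consequence. Suppose that it holds at $\eta$. In $V[G][H_\eta]$, let $\bQ_\eta$ be the poset which first forces with $(\bC_\rho/H_\eta)\times\bL$, and then forces with $j(\bC_\eta)$ above $r\res j(\eta)$ to add a filter $H^*_\eta$. Both steps are $\mu$-closed. Since $j[H_\eta]\seq H^*_\eta$, the poset $\bQ_\eta$ adds a lifting
$$
j:M[G][H_\eta]\longrightarrow N[G^*][H^*_\eta],
$$
whose target is closed under small sequences and whose action on the ordinals lies in $V$. If $\bC_\eta$ adds no $\mu$-sequences of ordinals, then $M[G][H_\eta]$ is a $\ka$-model in $V[G][H_\eta]$, and $(\bQ_\eta,j)$ is a closed embedding of it.

\vspace{2mm}
\noindent\emph{Proof of Claim \ref{claim:master}.} We use induction on $\eta$. The domain of $r$ has size at most $\mu$ in $N[G^*]$, so the initial and limit steps are immediate. Suppose that the claim holds at $\eta<\rho$, and let $(\bS,\dot S)\in M[G][H_\eta]$ be the task at stage $\eta$.

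By the main inductive hypothesis, $V[G][H_\eta]$ satisfies $\gwc$, and $(\bQ_\eta,j)$ is a closed embedding there. By Proposition \ref{prop:stationary}, $\bQ_\eta*j(\bS)$ forces that $\dot S$ remains stationary in $\ka$. It also forces that $j(\dot S)\cap\ka=\dot S$, since $j$ lifts to the extension by $\bS$. Stationarity is downward absolute. Hence $\bQ_\eta$ forces that, in $N[G^*][H^*_\eta]$,
$$
\Vdash_{j(\bS)}j(\dot S)\cap\ka\text{ is stationary in }\ka.
$$
In other words, it forces that $\ka\in j(A_\eta)$. Every other point of $r(j(\eta))$ of cofinality $\mu$ belongs to $A_\eta=j(A_\eta)\cap\ka$. As $H^*_\eta$ is an arbitrary generic containing $r\res j(\eta)$, this condition forces over $N[G^*]$ that $r(j(\eta))\cap\cof(\mu)\seq j(\dot A_\eta)$. Thus $r\res j(\eta+1)\in j(\bC_{\eta+1})$.
\qed(Claim \ref{claim:master})
\vspace{2mm}

Now let $p\in\bC_\rho$, and let $\la D_i:i<\mu\ra\in V[G]$ be a sequence of dense, open subsets of $\bC_\rho$. Choose $M$ so that this sequence is in $M[G]$, and choose $H$ containing $p$. Then $r$ extends $j(p)$, and $r\in j(D_i)$ for every $i$, because $H$ meets $D_i$. By elementarity, $p$ has an extension in $\bigcap_{i<\mu}D_i$. So $\bC_\rho$ adds no $\mu$-sequences of ordinals.

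Finally, each element of $H(\ka^+)^{V[G][H]}$ belongs to $M[G][H]$ for some $M$ as above, and $(\bQ_\rho,j)$ is a closed embedding of this $\ka$-model. Hence $\gwc$ holds in $V[G][H]$.
\end{proof}

Let $H$ be $V[G]$-generic for $\bC_{\ka^+}$, and set $W:=V[G][H]$. By the $\ka^+$-c.c., each subset of $\ka$ and each $\mu$-sequence of ordinals in $W$ belongs to $V[G][H_\eta]$ for some $\eta<\ka^+$. Thus $W$ has the same $\mu$-sequences of ordinals as $V[G]$, and it satisfies $\mu^{<\mu}=\mu$ and $\ka=\mu^+=2^\mu$.

\begin{corollary}\label{cor:W}
The following hold in $W$.
\begin{enumerate}
\item Every $\ka$-sized specializing iteration is $\ka$-c.c.
\item For each task $(\bS,\dot S)$, there is a club $E\seq\ka$ with $E\cap\cof(\mu)\seq A(\bS,\dot S)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Having no chain of order type $\ka$ and being stationary are both downward absolute. So a $\ka$-sized specializing iteration or a task of $W$ is also one in any $V[G][H_\eta]$ which contains it.

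For (1), an iteration and an antichain of size $\ka$ in it would both belong to some $V[G][H_\eta]$. This contradicts Proposition \ref{prop:clubs} and Theorem \ref{thm:cc}.

For (2), the bookkeeping provides a stage $\eta$ at which the task is $(\bS,\dot S)$. Let $\al\in E_\eta\cap\cof(\mu)$, and suppose that in $W$ some $f\in\bS$ forces that $\dot C$ is a club in $\al$ disjoint from $\dot S$. By (1), we may take $\dot C$ to be a nice name of size at most $\mu$. Then $\dot C\in V[G][H_\eta]$, and $f$ forces the same statement over that model. This contradicts $\al\in A_\eta$. Hence $E_\eta$ is as required.
\end{proof}

\section{Proofs of the Main Results}\label{sec:final}

We first remove the size restrictions from Corollary \ref{cor:W}. The remaining results then follow by bookkeeping.

\begin{theorem}\label{thm:indestructible}
In $W$, every specializing iteration, of any length and on any ordinal $\vartheta\geq\ka$, is $\ka$-c.c.\ and forces $\csr(\ka)$.
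\end{theorem}
\begin{proof}
Work in $W$, and consider an iteration of length $\rho$. Assume inductively that $\bS_\xi$ is $\ka$-c.c.\ for all $\xi<\rho$. Let $\chi$ be large, and let $X\prec H(\chi)$ have size $\ka$, be closed under $\mu$-sequences, and contain the iteration. Then $\ka\seq X$. For $\xi\in X\cap(\rho+1)$, the set $\bS_\xi\cap X$ consists of the conditions whose domain is contained in $X$. Two such conditions are compatible in $\bS_\xi\cap X$ iff they are compatible in $\bS_\xi$.

Suppose that $\xi\in X$ and that $\bS_\xi$ is $\ka$-c.c. A maximal antichain of $\bS_\xi\cap X$ has size at most $\mu$. So it belongs to $X$, and by elementarity it is maximal in $\bS_\xi$. Thus $\bS_\xi\cap X$ is a complete suborder of $\bS_\xi$. Moreover, each antichain of $\bS_\xi$ which belongs to $X$ is a subset of $X$.

In particular, for $\xi\in X\cap\rho$, the restriction of $\dot T_\xi$ to $X\cap\vartheta$ is an $(\bS_\xi\cap X)$-name for a tree with no chain of order type $\ka$. A condition of $\bS_\xi\cap X$ forces two nodes of this tree to be incomparable iff it does so in $\bS_\xi$. Now replace $X\cap\rho$ by its order type and identify $X\cap\vartheta$ with $\ka$. By induction on the coordinates, this turns $\bS_\rho\cap X$ into the last poset of a $\ka$-sized specializing iteration. By Corollary \ref{cor:W}(1), $\bS_\rho\cap X$ is $\ka$-c.c. Since any subset of $\bS_\rho$ of size $\ka$ is contained in such an $X$, $\bS_\rho$ is $\ka$-c.c.

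Next let $\dot S$ be a nice $\bS_\rho$-name for a stationary subset of $\ka\cap\cof(<\mu)$. Let $B$ be the set of $\al\in\ka\cap\cof(\mu)$ for which there are a condition $f_\al$ and a nice name $\dot C_\al$ such that $f_\al$ forces $\dot C_\al$ to be a club in $\al$ disjoint from $\dot S$. Choose $X$ as above containing $\dot S$ and $\la(f_\al,\dot C_\al):\al\in B\ra$. All of these are then conditions and names in the complete suborder $\bS_\rho\cap X$. So $(\bS_\rho\cap X,\dot S)$ is a task, up to isomorphism, and $B$ is disjoint from $A(\bS_\rho\cap X,\dot S)$. By Corollary \ref{cor:W}(2), there is a club $E$ disjoint from $B$. Then $\bS_\rho$ forces that $\dot S\cap\al$ is stationary for every $\al\in E\cap\cof(\mu)$.
\end{proof}

The following well-known example shows that Theorem \ref{thm:general}(3) is sharp.

\begin{proposition}\label{prop:sharp}
There is a non-special tree of size $2^\mu$ with no chain of order type $\mu^+$.
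\end{proposition}
\begin{proof}
Let $T$ be the set of injections from ordinals below $\mu^+$ into $\mu$, ordered by extension. It has size $2^\mu$ and no chain of order type $\mu^+$. Suppose that $c:T\to\mu$ is injective on chains, and define $x(\al):=c(x\res\al)$ by recursion on $\al<\mu^+$. By induction, each $x\res\al$ is in $T$. Thus $x$ injects $\mu^+$ into $\mu$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The poset $\bP*\dot\bC_{\ka^+}$ has a dense subset of size $\ka^+$, so $\Lambda^{<\Lambda}=\Lambda$ holds in $W$. In $W$, we define a specializing iteration of length $\Lambda$ on $\Lambda$. Use a bookkeeping function so that, for each $\xi<\Lambda$, every nice $\bS_\xi$-name for a relation on an ordinal below $\Lambda$ is considered at some stage $\eta\geq\xi$. Let $\dot T_\eta$ name the relation considered at stage $\eta$ if this is a tree ordering with no chain of order type $\ka$, and the empty relation otherwise. We view it as a tree on $\Lambda$ by adding isolated nodes.

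Let $F$ be $W$-generic for $\bS_\Lambda$. By Theorem \ref{thm:indestructible}, $\bS_\Lambda$ is $\ka$-c.c., and $\csr(\ka)$ holds in $W[F]$. The three-step iteration is $\mu$-closed, has a dense subset of size $\Lambda$, and preserves all cardinals $\geq\ka$. Counting nice names gives $2^\ka\leq\Lambda$ in $W[F]$.

Let $T\in W[F]$ be a tree on an ordinal below $\Lambda$ with no chain of order type $\ka$. Since $\Lambda$ is regular and $\bS_\Lambda$ is $\ka$-c.c., $T$ has a nice $\bS_\xi$-name for some $\xi<\Lambda$. This name is considered at some stage $\eta$. The tree $T$ has no chain of order type $\ka$ in the extension by $\bS_\eta$, and so $F(\eta,\cdot)$ specializes it. Thus all such trees are special. By Proposition \ref{prop:sharp}, it follows that $2^\mu\geq\Lambda$. This gives (1)--(3).

Finally, $\mu^+$-Aronszajn trees exist in $W[F]$ because $\mu^{<\mu}=\mu$. They have size $\ka<\Lambda$, so they are special.
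\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A weakly compact cardinal $\ka$ is weakly compact in $L$, where the $\gch$ holds. Apply Theorem \ref{thm:general} there, with $\mu=\om_1$ and $\Lambda=\ka^+$. Conversely, $\csr(\om_2)$ implies that $\om_2$ is weakly compact in $L$, by \cite{Magidor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pattern}]
List $I$ as $n_0<n_1<\cdots$, and let $\ka_0<\ka_1<\cdots$ be weakly compact. Iterate with full support. At step $k$, apply Theorem \ref{thm:general} with $\mu$ the current $\aleph_{n_k-1}$, with $\ka=\ka_k$, and with $\Lambda=\ka_k^+$.

The earlier steps have size less than $\ka_k$, so they preserve its weak compactness. If $k>0$, they also leave the $\gch$ true at and above $\ka_{k-1}=\aleph_{n_{k-1}}$. Since $n_k-1>n_{k-1}$, we have $\mu^{<\mu}=\mu$, and so the theorem applies. After step $k$, the rest of the iteration is $\ka_k^+$-closed. It therefore does not change $H(\ka_k^+)$, and it preserves $\csr(\ka_k)$ and $\satp(\ka_k)$.
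\end{proof}

We end with two problems that our methods do not settle.

\begin{question}
Are $\csr(\om_2)$ and $\satp(\om_2)$ jointly consistent with the $\gch$?
\end{question}

By Proposition \ref{prop:sharp}, such a model must contain a non-special tree of size $\aleph_2$ with no chain of order type $\om_2$. A proof would therefore have to use the bound on the levels of Aronszajn trees, which ours does not.

\begin{question}
Can $\csr(\om_2)$, $\satp(\om_1)$, and $\satp(\om_2)$ hold together?
\end{question}

Golshani and Hayut (\cite{GH}) obtain the last two principles from a weakly compact cardinal by specializing names for trees. To add $\csr(\om_2)$ by the present approach, one would need to extend Sections \ref{sec:cc} and \ref{sec:stationary} to their posets.

\end{document}
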